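\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{Example}{Example}
\newenvironment{ProofOf}[1]{\vspace{1ex}\noindent\textbf{Proof of #1:}}{\hfill\qed\vspace{2ex}}

\def\Prob{\mathbb{P}}
\def\E{\mathbb{E}}
\def\G{\mathbb{G}}
\def\N{\mathbb{N}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\V{\mathcal{V}}
\def\Z{\mathcal{Z}}
\def\sfA{\mathsf{A}}
\def\sfB{\mathsf{B}}
\def\sfS{\mathsf{S}}
\def\Surv{\mathsf{Surv}}
\def\bc{\mathbf{c}}
\def\Ch{\mathfrak{C}}
\def\eps{\varepsilon}
\allowdisplaybreaks

\title{A host-parasite model with arbitrarily many types: survival, growth and power-law loads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

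\begin{abstract}
We study dividing cells that host proliferating parasites, where both come in finitely many types and may mutate, reversibly or not. Under first moment assumptions and a nondegeneracy condition, we decide when the infection can survive and find the almost sure exponential growth rates of the numbers of contaminated cells and of parasites. The rates are given by an explicit recursion along the mutation graph. They can exceed the rate that any communicating class of types sustains alone, and arbitrarily many classes may be needed to attain them. When a single type grows at such an anomalous rate, we show under second moment assumptions that its parasite loads follow a power law, whose index is determined by that rate. This regime already occurs in the two-type model of \textsc{Alsmeyer} and \textsc{Gr\"ottrup} \cite{AG13}, where it lies outside the cases treated by them.
\end{abstract}

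\section{Introduction}

When an infected cell divides, the offspring of its parasites is shared between the daughter cells, so that one branching process evolves inside another. \textsc{Kimmel} \cite{Kimmel} introduced such a model, and \textsc{Bansaye} \cite{Ban08} analyzed its discrete-time version. Coevolution requires more than one type. With this in mind, \textsc{Alsmeyer} and \textsc{Gr\"ottrup} \cite{AG13} added a second cell type, which arises from the first by an irreversible mutation. They asked when the infection survives, which cells carry it in the long run, and how heavily these cells are loaded. For the mutant cells they answered the last question in two regimes, in both of which the limit is that of the one-type model. Their later theory \cite{AG15a,AG15b} allows for a Galton-Watson tree of cells, but has one type only. For one type and a regular cell tree, the exponential growth rate of the number of contaminated cells goes back to \textsc{Dekking} and \textsc{Grimmett} \cite{DG}; see also \cite{Ban13}.

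\vspace{.2cm}
Here we allow any finite number of host and parasite types and any mutation graph. The mean matrices of the parasites need not be positive or allowable. Theorem \ref{thm:survival} gives the survival criterion, critical case included. Theorem \ref{thm:growth}, our main result, gives the almost sure growth rates. It reveals an effect that has no one-type counterpart: parasites may accumulate in one type and later be spread over many cells by another, and the infection then grows faster than in either type alone. Theorem \ref{thm:loads} shows that this mechanism produces a load distribution with infinite mean, in contrast to the Yaglom limit found in \cite{AG13,Ban08}.

The closest earlier work on reducible types is that of \textsc{Biggins} \cite{Big}, who determined the anomalous spreading speeds of \cite{WLL} for branching random walks. We borrow the word ``anomalous'' from there, and our recursion is modelled on his. His problem has one constraint, namely that the number of particles cannot fall below one, and his speed is always attained by a pair of classes. In our problem the load of a cell cannot fall below one either, and pairs no longer suffice. Moreover, loads do not form a branching random walk, since they are driven by matrix products and are subject to demographic noise. We handle both difficulties by means of a truncated count of cells (Lemma \ref{lem:block}). As in \cite{AG13}, parasites do not influence the division of their hosts.

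\vspace{.2cm}
We now describe the model. Let $\mathsf H$ and $\mathsf P$ be finite sets of host and parasite types. Cells carry Ulam-Harris labels, $\G_n$ is the set of cells in generation $n$, and $T_v\in\mathsf H$ is the type of $v$. Each cell $v$ independently draws a \emph{division pattern} $\Lambda_v$, whose law depends only on $T_v$. The pattern specifies the number $N_v\in\N_0$ of daughters, their types, and for each $i\in\mathsf P$ a probability law on $\N_0^{\{1,\dots,N_v\}\times\mathsf P}$. Given the family $\Lambda$ of all patterns, parasites reproduce independently. For a type-$i$ parasite in $v$, the law just mentioned governs how many children of each type it sends to each daughter of $v$. The initial configuration is finite and nonrandom, and $\F_n$ denotes the history up to the birth of generation $n$.

A type-$i$ parasite in a type-$\mathsf t$ cell has \emph{state} $(\mathsf t,i)\in\sfS:=\mathsf H\times\mathsf P$. For $I\subset\sfS$, let $Z_v(I)$ be the number of parasites in $v$ with state in $I$. We write $p$ for $\{p\}$ and put
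\[
\G_n^*(I):=\{v\in\G_n:Z_v(I)>0\},\qquad \Z_n(I,\theta):=\sum_{v\in\G_n}Z_v(I)^\theta,\quad\theta\in[0,1].
\]
In all power sums of this kind we use the convention $0^0:=0$. Thus $\Z_n(I,0)$ counts contaminated cells and $\Z_n(I,1)$ counts parasites. We call $I$ \emph{occupied} in generation $n$ if $\G_n^*(I)\ne\emptyset$, and $\Surv$ is the event that $\sfS$ is always occupied. Under $\Prob_p$, the process starts from one cell with one parasite of state $p$. We assume throughout that
\begin{equation}\label{SA1}\tag{SA1}
\E_p\big(\#\G_1+\Z_1(\sfS,1)\big)<\infty\quad\text{for all }p\in\sfS.
\end{equation}

Under $\Prob_p$, let $M_v(q):=\E_p(Z_v(q)|\Lambda)$, which is an entry of the product of the mean matrices along the cell line leading to $v$. Define
\[
m_n^{pq}(\theta):=\E_p\sum_{v\in\G_n}M_v(q)^\theta .
\]
Whether this number is positive does not depend on $\theta$. We write $p\to q$, and call $q$ \emph{accessible} from $p$, if $m_n^{pq}>0$ for some $n\ge0$. This relation splits $\sfS$ into communicating \emph{classes} and orders them partially. A class $C$ is \emph{cyclic} if $m_n^{pp}>0$ for some $p\in C$ and $n\ge1$. Its \emph{pressure} is
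\[
\psi_C(\theta):=\sup_{n\ge1}\frac1n\log m_n^{pp}(\theta),\qquad p\in C,\ \theta\in[0,1],
\]
which equals $-\infty$ if $C$ is not cyclic. If $C=\{p\}$, then $\psi_C=\log m_1^{pp}$. If there is only one parasite type, then $e^{\psi_C}$ is the Perron root of $(m_1^{pq})_{p,q\in C}$.

We call $C$ \emph{supercritical}, \emph{critical} or \emph{subcritical} according as $\min\psi_C$ is positive, zero or negative. Here and below, unspecified minima are over $[0,1]$. We call $C$ \emph{confined} if $\#\G_n^*(C)\le1$ $\Prob_p$-a.s.\ for all $n$ and all $p\in C$. Our second standing assumption is that
\begin{equation}\label{SA2}\tag{SA2}
\text{no critical class is confined.}
\end{equation}
It excludes degenerate situations such as a single immortal parasite or a single immortal line of cells.

\vspace{.2cm}
Section \ref{sec:basic} provides the basic estimates and the survival criterion. The results on growth and loads are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}, which is followed by a glossary. The letter $c$ denotes positive finite constants that may change from line to line.

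\section{Basic Results}\label{sec:basic}

\subsection{The pressure of a class}

Part (a) of our first lemma is a familiar type of estimate for products of nonnegative matrices; compare \cite{FL}. Part (b) rests on the usual exponential change of measure.

\begin{Lemma}\label{lem:pressure}
Let $C$ be a cyclic class and $o\in C$.
\begin{enumerate}[(a)]
\item The function $\psi_C$ does not depend on the state used to define it, and it is finite, convex and continuous. Moreover, $m_n^{pq}(\theta)\le ce^{n\psi_C(\theta)}$ for all $p,q\in C$, $n\ge0$ and $\theta\in[0,1]$.
\item If $\alpha,\beta\in\mathbb R$ satisfy $\beta+\theta\alpha<\psi_C(\theta)$ for all $\theta\in[0,1]$, then there is $l\ge1$ such that
\[
\E_o\sum_{v\in\G_l}\min\big(1,e^{-l\alpha}M_v(o)\big)>4e^{l\beta}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Counting only the parasites whose ancestor in generation $n$ has state $r$, we get
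\begin{equation}\label{eq:super}
m_{n+k}^{pq}(\theta)\ge m_n^{pr}(\theta)\,m_k^{rq}(\theta).
\end{equation}
In particular, $m^{pp}_{k+jn+k'}\ge m_k^{pq}(m_n^{qq})^jm_{k'}^{qp}$. Letting $j\to\infty$ shows that $\psi_C$ does not depend on $p$. Since $x^\theta\le1+x$, assumption \eqref{SA1} gives $m_n^{pq}(\theta)\le 2c^n$ and the continuity of $m_n^{pq}$. So $\psi_C$ is a finite supremum of continuous convex functions. It is therefore convex and lower semicontinuous on $[0,1]$, hence continuous. Finally, choose $k$ with $m_k^{qp}>0$ and use $m_n^{pq}m_k^{qp}\le e^{(n+k)\psi_C}$.

(b) By \eqref{eq:super}, $(j!)^{-1}\log m_{j!}^{oo}$ increases to $\psi_C$ as $j\to\infty$. By compactness, there is $k$ such that
\[
\hat\mu(\theta):=e^{-k\theta\alpha}m_k^{oo}(\theta)>e^{k\beta}\quad\text{for all }\theta\in[0,1].
\]
Here $\hat\mu(\theta)=\int e^{\theta x}\mu(dx)$, where $\mu$ is the intensity measure under $\Prob_o$ of the points $\log M_v(o)-k\alpha$ with $v\in\G_k$ and $M_v(o)>0$. Let $\theta_0$ minimize $\hat\mu$ on $[0,1]$, and let $(W_j)$ be a random walk with step law $e^{\theta_0x}\mu(dx)/\hat\mu(\theta_0)$. Counting only lines that are in state $o$ at all multiples of $k$, we obtain
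\begin{align*}
\E_o\sum_{v\in\G_{jk}}\min\big(1,e^{-jk\alpha}M_v(o)\big)&\ge\int\min(1,e^x)\,\mu^{*j}(dx)\\
&=\hat\mu(\theta_0)^j\,\E\exp\big(\min(-\theta_0W_j,(1-\theta_0)W_j)\big).
\end{align*}
The mean step is $0$ if $0<\theta_0<1$. It lies in $[0,\infty)$ if $\theta_0=0$ and in $(-\infty,0]$ if $\theta_0=1$. In each case the last minimum, divided by $j$, tends to $0$ a.s. The last expectation is therefore at least $e^{-o(j)}$, and $l=jk$ works for large $j$.
\end{proof}

\subsection{Two estimates for parasite loads}

All upper bounds on growth will come from the next lemma. For a noncyclic class, $e^{n\psi_C}$ is read as $\mathbf 1_{\{n=0\}}$.

\begin{Lemma}\label{lem:moment}
Select some parasites of generation $k$ in an $\F_k$-measurable way, $z_v$ of them in cell $v$. Let $\theta\in[0,1]$.
\begin{enumerate}[(a)]
\item If $z_w'$ is the number of their children in $w\in\G_{k+1}$, then $\E(\sum_w(z'_w)^\theta|\F_k)\le c\sum_vz_v^\theta$.
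\item If their states lie in a class $C$, and $z'_w$ is the number of their descendants in $w\in\G_{k+n}$ with state in $C$, then $\E(\sum_w(z'_w)^\theta|\F_k)\le ce^{n\psi_C(\theta)}\sum_vz_v^\theta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\E((z_w')^\theta|\F_k,\Lambda)\le(\E(z_w'|\F_k,\Lambda))^\theta$. This is Jensen's inequality for $\theta>0$ and is obvious for $\theta=0$. Split the conditional mean according to the initial state $p$ and the final state $q$, and use the subadditivity of $x\mapsto x^\theta$. This bounds the expectation in (b) by $\sum_vz_v^\theta\sum_{p,q\in C}m_n^{pq}(\theta)$, so Lemma \ref{lem:pressure}(a) applies. The expectation in (a) is likewise at most $\sum_vz_v^\theta\sum_{p,q\in\sfS}m_1^{pq}(\theta)$.
\end{proof}

For lower bounds we use the \emph{truncated count}
\[
\Phi_n(I,K):=\sum_{v\in\G_n}\min\big(1,Z_v(I)/K\big),\qquad K>0,
\]
in which a cell with fewer than $K$ parasites counts as a fraction of a cell. Clearly,
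\begin{equation}\label{eq:Phi}
\Phi_n(I,K')\ge\min(1,K/K')\,\Phi_n(I,K)\quad\text{and}\quad\Z_n(I,\theta)\ge K^\theta\,\Phi_n(I,K).
\end{equation}
The point of this functional is that it grows as predicted by the conditional means, however the individual loads fluctuate.

\begin{Lemma}\label{lem:block}
Let $p,q\in\sfS$, $l\ge1$, $L>0$ and $0<4a<\E_p\sum_{u\in\G_l}\min(1,M_u(q)/L)$. There are $\delta>0$ and $K_0\ge1$ such that, for all $n\ge0$, $K\ge K_0$ and $A>0$,
\[
\Prob\big(\Phi_{n+l}(q,KL)<aA\,\big|\,\F_n\big)\le e^{-\delta A}\quad\text{on }\{\Phi_n(p,K)\ge A\}.
\]
\end{Lemma}

\begin{proof}
Let $Y_K(z)$ be the value of $\Phi_l(q,KL)$ when the process starts from one cell with $z$ parasites of state $p$. By the law of large numbers given $\Lambda$, $Y_K(\lceil K\rceil)$ converges in law to $\sum_{u\in\G_l}\min(1,M_u(q)/L)$ as $K\to\infty$. Hence there are $b<\infty$ and $K_0\ge1$ such that $\E(Y_K(\lceil K\rceil)\wedge b)\ge4a$ for all $K\ge K_0$.

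The function $z\mapsto\E(Y_K(z)\wedge b)$ is nondecreasing and subadditive. If $1\le z\le K$, then $\lceil K\rceil$ parasites can be split into at most $2K/z$ groups of size at most $z$. Consequently,
\[
\E\big(Y_K(z)\wedge b\big)\ge2a\min(1,z/K)\quad\text{for all }z\in\N_0.
\]
Given $\F_n$, the count $\Phi_{n+l}(q,KL)$ dominates a sum over $v\in\G_n$ of independent copies of $Y_K(Z_v(p))\wedge b$. The summands lie in $[0,b]$, and their total mean is at least $2aA$. Chernoff's bound gives the claim with $\delta=a/(4b)$.
\end{proof}

We use this lemma in two ways. In a \emph{growth step}, $p=q=o$, $L=e^{l\alpha}$ and $a=e^{l\beta}$, with $l$ from Lemma \ref{lem:pressure}(b). In a \emph{transfer step}, $m_l^{pq}>0$, $L=1$ and $a$ is a small constant.

\subsection{Survival}

\begin{Lemma}\label{lem:disperse}
Let $C$ be critical or supercritical. For all $p,o\in C$ and $j\ge1$ there is $k$ such that $\Prob_p(\#\G_k^*(o)\ge j)>0$.
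\end{Lemma}

\begin{proof}
We first show that $C$ is not confined. In the critical case this is \eqref{SA2}. In the supercritical case, choose $n$ with $m_n^{oo}(1)>1$ and $m_n^{oo}(0)>1$. By the first inequality, generation $n$ contains two parasites of state $o$ with positive $\Prob_o$-probability. Suppose they share a cell. By the second inequality, with positive probability this cell has two different descendants $n$ generations later that can each be reached in state $o$. The two parasites reproduce independently given $\Lambda$, so with positive probability each reaches one of them.

Hence, for some $r$ and $q,q'\in C$, two different cells of $\G_r$ contain parasites of states $q$ and $q'$ with positive $\Prob_o$-probability. Choose $s,s'$ with $m_s^{qo}>0$ and $m_{s'}^{q'o}>0$. By \eqref{eq:super}, $o$ is accessible from both $q$ and $q'$ in exactly $s+r+s'$ steps. So $\Prob_o(\#\G^*_{2r+s+s'}(o)\ge2)>0$. Iterate this and use $p\to o$.
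\end{proof}

We say that a class $C$ \emph{attains} $(x,y)\in(0,\infty)^2$ if
\[
\liminf_{n\to\infty}\frac1n\log\Phi_n(C,e^{ny})\ge x .
\]
By \eqref{eq:Phi}, this property is not affected by a shift of time. For a positive continuous function $G$ on $[0,1]$, put
\begin{align*}
R(G)&:=\{(x,y)\in[0,\infty)^2:x+\theta y\le G(\theta)\text{ for all }\theta\in[0,1]\},\\
R^\circ(G)&:=\{(x,y)\in(0,\infty)^2:x+\theta y<G(\theta)\text{ for all }\theta\in[0,1]\}.
\end{align*}
The set $R(G)$ is compact and convex, and $R^\circ(G)$ is dense in it.

\begin{Proposition}\label{prop:first}
Let $C$ be supercritical and $(x,y)\in R^\circ(\psi_C)$. Then $C$ attains $(x,y)$ with positive $\Prob_p$-probability for each $p\in C$. For any initial configuration, it does so a.s.\ on the event that $C$ is occupied infinitely often.
\end{Proposition}

\begin{proof}
Fix $o\in C$ and consider the growth step for $(\beta,\alpha)=(x,y)$, with its constants $l$, $\delta$ and $K_0$. Enlarge $K_0$ so that it also serves for transfer steps of lengths $1,\dots,l-1$ from $o$ to suitable states of $C$. Choose $A$ with $\sum_{i\ge0}\exp(-\delta Ae^{ilx})\le1/2$.

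By Lemma \ref{lem:disperse}, there is $k$ such that $\Phi_k(o,K_0)\ge A$ with positive $\Prob_p$-probability. Given this, Lemma \ref{lem:block} shows that, with probability at least $1/2$,
\[
\Phi_{k+il}(o,K_0e^{ily})\ge Ae^{ilx}\quad\text{for all }i\ge0.
\]
On this event, the transfer steps and the Borel-Cantelli lemma give $\Phi_{k+il+r}(C,K_0e^{ily})\ge ce^{ilx}$ for all large $i$ and all $0\le r<l$, a.s. By \eqref{eq:Phi}, $C$ then attains $(x,y)$.

Additional cells and parasites only increase $\Phi_n$. So the conditional probability of attaining $(x,y)$ given $\F_n$ is at least a fixed positive constant whenever $C$ is occupied in generation $n$. L\'evy's zero-one law yields the second assertion.
\end{proof}

Let $\V$ be the random set of supercritical classes that are occupied infinitely often. For one type, the following criterion is contained in \cite{AG15a}. The use of Fatou's lemma in the critical case is taken from \cite[Theorem 4]{AG13}.

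\begin{Theorem}\label{thm:survival}
\begin{enumerate}[(a)]
\item $\Prob(\Surv)>0$ if and only if some class $C$ with $\min\psi_C>0$ is accessible from the state of an initial parasite.
\item Almost surely, every class that is occupied infinitely often is accessible from a member of $\V$. In particular, $\Surv=\{\V\ne\emptyset\}$ a.s.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $C$ be a class with $\min\psi_C\le0$, and let $o\in C$. We claim that $\Prob_o(C\text{ is always occupied})=0$. Lemma \ref{lem:moment}(b), applied at a minimizer of $\psi_C$, gives
\[
\E_o\#\G_n^*(C)\le c\exp(n\min\psi_C).
\]
This settles the subcritical case. Suppose that $C$ is critical and the claim fails. Distinct cells evolve independently, so Lemma \ref{lem:disperse} gives $\Prob_p(\liminf_n\#\G_n^*(C)\ge j)>0$ for all $p\in C$ and $j\ge1$. By L\'evy's zero-one law, $\#\G_n^*(C)\to\infty$ a.s.\ on the event that $C$ is always occupied. As the expectations are bounded, this contradicts Fatou's lemma.

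Hence, a.s., every infinite line of parasites eventually stays in a supercritical class. If a class $D$ is occupied infinitely often, then K\"onig's lemma provides an infinite line of parasites from all of whose states $D$ is accessible. This proves (b) and the necessity in (a). Sufficiency follows from Proposition \ref{prop:first}.
\end{proof}

\section{Growth rates and relative proportions}\label{sec:results}

Survival is thus decided by single classes. Growth is not. For $G:[0,1]\to[0,\infty)$, define
\[
\T G(\theta):=\inf_{0<\eta\le1}\max(1,\theta/\eta)\,G(\eta),\qquad\theta\in[0,1].
\]
A \emph{chain} is a sequence $\bc=(C_1,\dots,C_k)$ of distinct classes with $C_1\to\dots\to C_k$. We associate with it the function $g_\bc:=g_k$, where
\begin{equation}\label{eq:rec}
g_0:=0,\qquad g_j:=\T\big(g_{j-1}\vee\psi_{C_j}\big),\quad j=1,\dots,k.
\end{equation}
Let $\Ch(D)$ be the set of chains that begin in $\V$ and end with $D$. If it is nonempty, put
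\[
\Gamma_D(\theta):=\max_{\bc\in\Ch(D)}g_\bc(\theta).
\]
This function is random only through $\V$.

\begin{Theorem}\label{thm:growth}
Almost surely, the following assertions hold for every class $D$ and all $\theta\in[0,1]$.
\begin{enumerate}[(a)]
\item If $\Ch(D)=\emptyset$, then $D$ is occupied only finitely often. Otherwise,
\[
\limsup_{n\to\infty}\frac1n\log\Z_n(D,\theta)\le\Gamma_D(\theta).
\]
\item If $D$ is cyclic and $\Ch(D)\ne\emptyset$, then
\[
\lim_{n\to\infty}\frac1n\log\Z_n(D,\theta)=\Gamma_D(\theta)>0.
\]
\item On $\Surv$, $n^{-1}\log\Z_n(\sfS,\theta)$ converges to the maximum of the limits in (b).
\end{enumerate}
\end{Theorem}

If there is only one class, then on $\Surv$ contaminated cells grow at rate $\min\psi_\sfS$ and parasites at rate $\inf_{0<\eta\le1}\psi_\sfS(\eta)/\eta$.

To interpret \eqref{eq:rec}, think of $(x,y)$ as $e^{nx}$ cells with $e^{ny}$ parasites each. While in class $C$, such a population can move with any velocity $(\beta,\alpha)$ for which $\beta+\theta\alpha\le\psi_C(\theta)$ on $[0,1]$. Taking the maximum in \eqref{eq:rec} corresponds to sharing time between classes. The operator $\T$ discards the points outside the positive quadrant, which stand for less than one cell or less than one parasite per cell.

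\begin{Example}
Take one parasite type and host types $1,2,\dots,2k+1$. A type-$j$ cell has on average $e^{\beta_j}$ daughters of its own type, each of which receives a Poisson number of children with mean $e^{\alpha_j}$ from each parasite. For $j\le 2k$ it occasionally has a contaminated daughter of type $j+1$ as well. Then $\psi_j(\theta)=\beta_j+\theta\alpha_j$. Choose
\[
\psi_1\equiv x_0\in(0,1/2),\qquad\psi_{2j}(\theta)=3\theta-1,\qquad\psi_{2j+1}(\theta)=1-\theta\quad(1\le j\le k).
\]
Only type 1 can sustain the infection alone. With $y_j:=3x_j/(1+x_j)$ and $x_{j+1}:=y_j/(1+y_j)$, the recursion \eqref{eq:rec} gives
\[
g_{2j+2}(\theta)=\max(x_j,\theta y_j),\qquad g_{2j+3}(\theta)=\max(x_{j+1},\theta y_j).
\]
On survival, contaminated cells therefore grow at rate $x_k$. Since $x_{j+1}=3x_j/(1+4x_j)>x_j$, every further pair of types strictly increases this rate.
\end{Example}

\vspace{.2cm}
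We turn to the proportions
\[
F_k(n,D):=\frac{\#\{v\in\G_n:Z_v(D)=k\}}{\#\G_n^*(D)},\qquad k\ge1,
\]
for a cyclic class $D=\{o\}$ with a single state. The classes that feed $D$ remain arbitrary. We assume that
\begin{equation}\label{M}\tag{M}
\E_o\Big((\#\G_1)^2+\sum_{v\in\G_1}Z_v(o)^2\Big)<\infty\quad\text{and}\quad\psi_D\text{ is not affine.}
\end{equation}
Then $\psi_D$ is smooth and strictly convex on $(0,1)$. Let $U$ be the maximum of the $\Gamma_C$ over all classes $C\ne D$ with $C\to D$ and $\Ch(C)\neq\emptyset$. We say that $D$ grows \emph{anomalously} if there is such a class and
\[
\kappa:=\Gamma_D(0)>\max\big(U(0),\min\psi_D\big).
\]
In words, $D$ grows faster than it would alone and faster than all of its sources.

To describe the limit, let $f_v(s):=\E_o(s^{Z_v(o)}|\Lambda)$. For $\theta\in(0,1)$, let $f_1,f_2,\dots$ be iid generating functions under $\hat\Prob_\theta$ with
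\[
\hat\Prob_\theta(f_1\in\cdot\,)=e^{-\psi_D(\theta)}\,\E_o\sum_{v\in\G_1}M_v(o)^\theta\,\mathbf 1_{\{f_v\in\,\cdot\,\}} .
\]
Put $S_i:=\sum_{j\le i}\log f_j'(1)$ and
\[
\xi_i(s):=e^{-S_i}\big(1-f_i\circ\dots\circ f_1(s)\big),\qquad\xi(s):=\lim_{i\to\infty}\xi_i(s).
\]
The limit exists because $\xi_i(s)$ is nonincreasing in $i$. We speak of the \emph{lattice case} if $S_1$ is concentrated on some set $x_0+d\,\mathbb Z$, and then take $d>0$ maximal.

\begin{Theorem}\label{thm:loads}
Let $D=\{o\}$ be cyclic and satisfy \eqref{M}. Almost surely on the event that $D$ grows anomalously, the equation $\psi_D(\theta)=\kappa$ has a smallest root $\vartheta\in(0,1)$, and the following assertions hold.
\begin{enumerate}[(a)]
\item In the nonlattice case, $F_k(n,D)\to\pi_k$ for all $k\ge1$, where $\pi$ is the probability law given by
\[
1-\sum_{k\ge1}\pi_ks^k=\frac{\hat\E_\vartheta\,\xi(s)^\vartheta}{\hat\E_\vartheta\,\xi(0)^\vartheta},\qquad0\le s<1.
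\]
Moreover, $\sum_{j\ge k}\pi_j\sim ck^{-\vartheta}$ as $k\to\infty$.
\item In the lattice case, the laws $(F_k(n,D))_{k\ge1}$ are tight. For each limit point $\pi$ there is a probability measure $\rho$ on $\mathbb R/d\,\mathbb Z$ such that
\[
1-\sum_{k\ge1}\pi_ks^k=\int\frac{H_\phi(s)}{H_\phi(0)}\,\rho(d\phi),\qquad H_\phi(s):=\sum_{x\in\phi+d\mathbb Z}e^{-\vartheta x}\,\hat\E_\vartheta\big(1-e^{-e^x\xi(s)}\big).
\]
Moreover, $c^{-1}k^{-\vartheta}\le\sum_{j\ge k}\pi_j\le ck^{-\vartheta}$ for all $k\ge1$, with $c$ independent of the limit point.
\end{enumerate}
\end{Theorem}

The limit in (a) thus depends on the rest of the system only through the number $\kappa$. It is the analogue of the heavy-tailed quasi-stationary laws of subcritical Galton-Watson processes \cite{SV}. In (b) we do not identify $\rho$ and do not claim convergence.

\vspace{.2cm}
Finally, we return to the model of \cite{AG13} and use its notation. An $\sfA$-cell has daughters of types $\mathsf s\in\{\sfA\sfA,\sfA\sfB,\sfB\sfB\}$ with probability $p_{\mathsf s}$, and each of its parasites then sends on average $\mu_{i,\sfA}(\mathsf s)$ children to daughter $i\in\{0,1\}$. A $\sfB$-cell has two $\sfB$-daughters, with corresponding means $\mu_{i,\sfB}$. Hence
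\begin{align*}
\psi_\sfA(\theta)&=\log\Big(p_{\sfA\sfA}\big(\mu_{0,\sfA}(\sfA\sfA)^\theta+\mu_{1,\sfA}(\sfA\sfA)^\theta\big)+p_{\sfA\sfB}\,\mu_{0,\sfA}(\sfA\sfB)^\theta\Big),\\
\psi_\sfB(\theta)&=\log\big(\mu_{0,\sfB}^\theta+\mu_{1,\sfB}^\theta\big).
\end{align*}

\begin{Corollary}\label{cor}
Impose the standing assumptions of \cite{AG13} and $p_{\sfA\sfA}>0$. The following assertions hold a.s.\ on the event that $\sfA$-parasites survive.
\begin{enumerate}[(a)]
\item $n^{-1}\log\#\G_n^*(\sfA)\to\min\psi_\sfA$ and $n^{-1}\log\#\G_n^*(\sfB)\to\kappa:=\min(\T\psi_\sfA\vee\psi_\sfB)$.
\item If $\psi_\sfA'(0)>0$ and $\psi_\sfB'(1)<0$, then $\sfB$ grows anomalously if and only if
\[
\log(\mu_{0,\sfB}+\mu_{1,\sfB})<\inf_{0<\eta\le1}\psi_\sfA(\eta)/\eta.
\]
\item If $\sfB$ grows anomalously, $\mu_{0,\sfB}\ne\mu_{1,\sfB}$ and $\sfB$-parasites have offspring of finite variance, then Theorem \ref{thm:loads}(b) applies to $F_k(n,\sfB)$.
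\end{enumerate}
\end{Corollary}

The two conditions on the derivatives in (b) hold under the hypotheses of \cite[Theorem 7(c)]{AG13}. That theorem also requires $\log(\mu_{0,\sfB}+\mu_{1,\sfB})>\psi_\sfA(1)$ and obtains a Yaglom limit.

For a numerical example, let $2p_{\sfA\sfA}+p_{\sfA\sfB}=7/6$, let all three means in $\psi_\sfA$ equal $36/25$, and let $\mu_{0,\sfB}=9/25$ and $\mu_{1,\sfB}=16/25$. Contaminated $\sfA$-cells then multiply by a factor $7/6$ per generation, and an infection of $\sfB$-cells alone dies out. Yet contaminated $\sfB$-cells multiply by a factor $7/5$, and their loads have tail index $\vartheta=1/2$.

\section{Proofs}\label{sec:proofs}

We use the minimax theorem \cite{Sion} in the following form. If a continuous function on a product of two compact convex sets is convex in the first variable and affine in the second, then the minimum over the first and the maximum over the second may be interchanged.

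\begin{Lemma}\label{lem:dual}
If $G$ is positive, convex and continuous on $[0,1]$, then
\[
\T G(\theta)=\max_{(x,y)\in R(G)}(x+\theta y).
\]
In particular, $\T G$ is convex, continuous and nondecreasing, $\T G\le G$, $\T G(0)=\min G$ and $\T\T G=\T G$.
\end{Lemma}

\begin{proof}
The inequality ``$\ge$'' follows from $x+\theta y\le\max(1,\theta/\eta)(x+\eta y)$. For $\theta=0$, equality holds at the point $(\min G,0)$. Let $\theta>0$ and $r:=\T G(\theta)$. Then $G(\eta)\ge r\min(1,\eta/\theta)$ for all $\eta$, that is,
\[
\min_{\eta\in[0,1]}\max_{t\in[0,1]}\big(G(\eta)-r(1-t+t\eta/\theta)\big)\ge0.
\]
By the minimax theorem, one $t$ works for all $\eta$. The point $(x,y)=(r(1-t),rt/\theta)$ then lies in $R(G)$ and satisfies $x+\theta y=r$. The remaining assertions follow from the formula, the last one because $R(\T G)=R(G)$.
\end{proof}

\begin{Lemma}\label{lem:step}
Let $C\to D$ be distinct classes with $D$ cyclic. Let $x,y,x',y'>0$ and $t\in(0,1)$ satisfy
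\begin{equation}\label{eq:mix}
x+\theta y<(1-t)(x'+\theta y')+t\psi_D(\theta)\quad\text{for all }\theta\in[0,1].
\end{equation}
Then $D$ attains $(x,y)$ a.s.\ on the event that $C$ attains $(x',y')$.
\end{Lemma}

\begin{proof}
Choose $x''\in(0,x')$ such that \eqref{eq:mix} remains true with $x''$ in place of $x'$. Define $(\beta,\alpha)$ by
\[
(x,y)=(1-t)(x'',y')+t(\beta,\alpha).
\]
Then $\beta+\theta\alpha<\psi_D(\theta)$ on $[0,1]$. Fix $o\in D$ and let $l$ be the length of the corresponding growth step. Put $k:=\lfloor(1-t)n\rfloor$ and
\[
E_{n,p}:=\big\{\Phi_k(p,e^{ky'})\ge e^{kx''}\big\}\in\F_k,\qquad p\in C.
\]
If $C$ attains $(x',y')$, then for all large $n$ one of these events occurs, because $\Phi_k(C,\cdot)\le\sum_{p\in C}\Phi_k(p,\cdot)$.

Fix $p\in C$ and $r\ge1$ with $m_r^{po}>0$, and write $n-k-r=jl+r'$ with $1\le r'\le l$. Starting from $E_{n,p}$, we apply Lemma \ref{lem:block} $j+2$ times. We first make a transfer step of length $r$ from $p$ to $o$, then $j$ growth steps, and finally a transfer step of length $r'$ from $o$ to a state of $D$. Only finitely many different steps occur as $n$ varies.

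Up to constant factors, the values of $A$ and $K$ in these applications are $e^{kx''+il\beta}$ and $e^{ky'+il\alpha}$ for $0\le i\le j$. The pair of exponents lies within bounded distance of $n$ times the segment from $(1-t)(x'',y')$ to $(x,y)$. This segment lies in the open quadrant. So all these values exceed $e^{\eps n}$ for some $\eps>0$ and all large $n$. By Lemma \ref{lem:block} and \eqref{eq:Phi}, there is a constant $c>0$ such that, for large $n$,
\[
\Prob\big(E_{n,p}\cap\{\Phi_n(D,e^{ny})<ce^{nx}\}\big)\le(n+2)\exp(-\delta e^{\eps n}).
\]
The Borel-Cantelli lemma completes the proof.
\end{proof}

\begin{ProofOf}{Theorem \ref{thm:growth}}
By Lemma \ref{lem:dual}, the function $g_\bc$ is positive, convex, continuous and nondecreasing whenever $\bc$ begins with a supercritical class. It then does not change if noncyclic classes are deleted from $\bc$. As $\Z_n(D,\theta)$ is nondecreasing in $\theta$, it suffices to treat each rational $\theta$ separately.

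\vspace{.2cm}
\textsc{Step 1:} \emph{Upper bound along a chain.} For an arbitrary chain $\bc$, consider the parasites whose ancestral line has visited exactly the classes of $\bc$. Let $Y_n^\bc(\theta)$ be the sum over $v\in\G_n$ of the $\theta$th powers of their numbers in $v$. We show by induction on the length of $\bc$ that
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac1n\log Y_n^\bc(\theta)\le g_\bc(\theta)\quad\text{a.s.}
\end{equation}
Write $\bc=(\bc',D)$, with $g_{\bc'}:=0$ if $\bc'$ is empty. We first claim that, for each $\eta\in(0,1]$,
\begin{equation}\label{eq:upper2}
\limsup_{n\to\infty}\frac1n\log Y_n^\bc(\eta)\le g_{\bc'}(\eta)\vee\psi_D(\eta)\quad\text{a.s.}
\end{equation}
If $\bc'$ is empty, this follows from Lemma \ref{lem:moment}(b), Markov's inequality and the Borel-Cantelli lemma. Otherwise, let $Y_{k,n}(\eta)$ be defined like $Y_n^\bc(\eta)$, but counting only the parasites whose line entered $D$ in generation $k$. Subadditivity and both parts of Lemma \ref{lem:moment} give
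\[
Y_n^\bc(\eta)\le\sum_{k=1}^nY_{k,n}(\eta),\qquad\E\big(Y_{k,n}(\eta)\,\big|\,\F_{k-1}\big)\le ce^{(n-k)\psi_D(\eta)}\,Y_{k-1}^{\bc'}(\eta).
\]
By Markov's inequality and the Borel-Cantelli lemma, $Y_{k,n}(\eta)$ is a.s.\ at most $n^3$ times the last bound for all large $n$ and all $k\le n$. Together with the inductive hypothesis, this proves \eqref{eq:upper2}.

Now observe that
\[
Y_n^\bc(\theta)\le Y_n^\bc(\eta)^{\max(1,\theta/\eta)}.
\]
For $\theta\le\eta$ this holds because loads are integers. For $\theta>\eta$ it holds because $x\mapsto x^{\theta/\eta}$ is superadditive. Letting $\eta$ run through a minimizing sequence in the definition of $\T$, we obtain \eqref{eq:upper}.

\vspace{.2cm}
\textsc{Step 2:} \emph{Proof of (a).} The first assertion is Theorem \ref{thm:survival}(b). By the same result, from some random generation on only classes accessible from $\V$ are occupied. Almost surely, Step 1 holds for the process restarted in generation $n_0$, simultaneously for all $n_0$. Taking $n_0$ large, we can bound $\Z_n(D,\theta)$ by a sum over the finitely many chains $\bc$ that end with $D$ and whose first class is accessible from some $C\in\V$. Either $\bc\in\Ch(D)$, or $(C,\bc)\in\Ch(D)$. In the second case $g_\bc\le g_{(C,\bc)}$, because the recursion \eqref{eq:rec} is monotone and $g_{(C)}\ge0$. This proves (a).

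\vspace{.2cm}
\textsc{Step 3:} \emph{Lower bound.} Let $(C_1,\dots,C_k)$ be a chain of cyclic classes with $C_1$ supercritical, and put $G_j:=g_{j-1}\vee\psi_{C_j}$. We claim that, for each $(x,y)\in R^\circ(G_j)$, the class $C_j$ attains $(x,y)$ a.s.\ on $\{C_1\in\V\}$. For $j=1$ this is Proposition \ref{prop:first}.

For $j\ge2$, consider the compact convex set
\[
\Delta:=\big\{((1-t)x',(1-t)y',t):t\in[0,1],\ (x',y')\in R(G_{j-1})\big\}.
\]
By Lemma \ref{lem:dual},
\[
\min_{\theta\in[0,1]}\max_{(a,b,t)\in\Delta}\big(a+\theta b+t\psi_{C_j}(\theta)-x-\theta y\big)=\min_{\theta\in[0,1]}\big(G_j(\theta)-x-\theta y\big)>0.
\]
The minimax theorem provides $t$ and $(x',y')\in R(G_{j-1})$ that satisfy \eqref{eq:mix} with $D=C_j$. After a small perturbation, we may assume that $t\in(0,1)$ and $(x',y')\in R^\circ(G_{j-1})$. The claim now follows from the inductive hypothesis and Lemma \ref{lem:step}.

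By \eqref{eq:Phi}, a class $D$ that attains $(x,y)$ satisfies $\liminf_n n^{-1}\log\Z_n(D,\theta)\ge x+\theta y$. Let $(x,y)$ range over a countable dense subset of $R^\circ(G_k)$ and apply Lemma \ref{lem:dual}. This gives the lower bound $g_k(\theta)$ and proves (b).

Finally, (c) follows from
\[
\max_D\Z_n(D,\theta)\le\Z_n(\sfS,\theta)\le\sum_D\Z_n(D,\theta)
\]
and the fact that noncyclic classes can be deleted from a chain.
\end{ProofOf}

For the proof of Theorem \ref{thm:loads}, write $\psi=\psi_D$ and
\[
\Psi_l(z,s):=\E_o\sum_{u\in\G_l}\big(1-f_u(s)^z\big),\qquad z\in\N_0,\ 0\le s<1.
\]
This is the mean of $\sum_{u\in\G_l}(1-s^{Z_u(o)})$ when one starts from a cell with $z$ parasites of state $o$. Since $1-f_u(0)^z\le\min(1,zM_u(o))$, we have
\begin{equation}\label{eq:Psi}
0\le\Psi_l(z,s)\le\Psi_l(z,0)\le z^\theta e^{l\psi(\theta)}\quad\text{for all }\theta\in[0,1].
\end{equation}
In the lattice case, put $r_\phi(s):=H_\phi(s)/H_\phi(0)$ and $\phi(l,z):=\log z+lx_0\bmod d$. In the nonlattice case, put $r_\phi(s):=\hat\E_\vartheta\xi(s)^\vartheta/\hat\E_\vartheta\xi(0)^\vartheta$, so that the phase $\phi$ plays no role. The control of $\xi_i$ in the next proof is standard for branching processes in random environment; see \cite{GKV}.

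\begin{Lemma}\label{lem:ratio}
Assume \eqref{M}, and let $\vartheta\in(0,1)$ satisfy $a:=-\psi'(\vartheta)>0$.
\begin{enumerate}[(a)]
\item There is a $\hat\Prob_\vartheta$-a.s.\ finite random variable $\Sigma$ such that
\[
\big(1+(1-s)\Sigma\big)^{-1}\le\frac{\xi(s)}{1-s}\le1\quad\text{for all }s\in[0,1).
\]
\item For each $s\in[0,1)$,
\[
\frac{\Psi_l(z,s)}{\Psi_l(z,0)}-r_{\phi(l,z)}(s)\to0\quad\text{as }l\to\infty\text{ and }l^{-1}\log z\to a.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $f$ be a generating function with $f'(1)>0$, and let $0\le t<1$. Keep each child independently with probability $1-t$. The bound $\Prob(Y>0)\ge(\E Y)^2/\E Y^2$ for the number $Y$ of children kept gives
\[
\frac1{1-f(t)}\le\frac1{f'(1)(1-t)}+\frac{f''(1)}{f'(1)^2}.
\]
With $\zeta_i:=e^{S_i}f_i''(1)/f_i'(1)^2$ and $\xi_0(s)=1-s$, we obtain
\begin{equation}\label{eq:xi}
0\le\frac1{\xi_i(s)}-\frac1{\xi_{i-1}(s)}\le\zeta_i .
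\end{equation}
Choose $0<\delta<\min(\vartheta,1-\vartheta)$ with $\psi(\vartheta+\delta)<\psi(\vartheta)$. Let $\theta$ be near $\vartheta$. Then $f'(1)^{\theta-\delta}f''(1)^\delta\le1+f'(1)+f''(1)$, so $\hat\E_\theta\zeta_1^\delta\le c$ by \eqref{M}. Consequently, there is $\varrho<1$ such that, uniformly for such $\theta$,
\begin{equation}\label{eq:zeta}
\hat\E_\theta\,\zeta_i^\delta=e^{(i-1)(\psi(\theta+\delta)-\psi(\theta))}\,\hat\E_\theta\,\zeta_1^\delta\le c\varrho^i .
\end{equation}
Thus (a) holds with $\Sigma:=\sum_{i\ge1}\zeta_i$.

\vspace{.2cm}
(b) In the lattice case, $r_\phi(s)$ is continuous in $\phi$. By passing to subsequences we may therefore assume that $\phi(l,z)\to\phi$. Let $\lambda$ be $d$ times counting measure on $\phi+d\,\mathbb Z$ in that case, and Lebesgue measure otherwise.

Define $\theta=\theta(l,z)$ by $\psi'(\theta)=-l^{-1}\log z$. Then $\theta\to\vartheta$, and $V:=S_l+\log z$ has mean zero under $\hat\Prob_\theta$. As $D$ has a single state, $f_u$ is the composition of the one-step generating functions along the line to $u$. Changing the measure and reversing the order of $f_1,\dots,f_l$, we get
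\begin{equation}\label{eq:tilt}
\Psi_l(z,s)=z^\theta e^{l\psi(\theta)}\,\hat\E_\theta J,\qquad J:=e^{-\theta V}\Big(1-\big(1-e^V\xi_l(s)/z\big)^z\Big).
\end{equation}

We need two classical facts about $(S_i)$. First, the Berry-Esseen theorem gives
\begin{equation}\label{eq:conc}
\sup_x\hat\Prob_\theta\big(S_i\in[x,x+1]\big)\le c/\sqrt i
\end{equation}
uniformly for $\theta$ near $\vartheta$. Second, let $\sigma^2:=\psi''(\vartheta)$, let $j$ be fixed, and let $\chi$ be continuous with compact support. By the local limit theorem \cite{Stone}, for fixed values of $f_1,\dots,f_j$,
\begin{equation}\label{eq:llt}
\sigma\sqrt{2\pi l}\;\hat\E_\theta\big(\chi(V)\,\big|\,f_1,\dots,f_j\big)\to\int\chi\,d\lambda .
\end{equation}
Indeed, the conditional mean of $V$ stays bounded. The usual Fourier proof is uniform for $\theta$ near $\vartheta$, because the characteristic function of $S_1$ and its first three derivatives are jointly continuous in $\theta$ and their argument, while the span does not depend on $\theta$.

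Since $J\le\min(e^{-\theta V},e^{(1-\theta)V})$, it follows from \eqref{eq:conc} that
\[
\lim_{B\to\infty}\limsup\sqrt l\;\hat\E_\theta(J;|V|>B)=0 .
\]
Now fix $B$ and $j$. As $z\to\infty$, we have, uniformly on $\{|V|\le B\}$,
\[
\big|J-e^{-\vartheta V}\big(1-e^{-e^V\xi_j(s)}\big)\big|\le o(1)+c_B\big(\xi_j(s)-\xi_l(s)\big).
\]
By \eqref{eq:xi} and $\xi_j\le1$,
\[
\xi_j(s)-\xi_l(s)\le\min\Big(1,\sum_{j<i\le l}\zeta_i\Big)\le\sum_{j<i\le l}\zeta_i^\delta .
\]
For $i\le l/2$, condition on $f_1,\dots,f_i$ and use \eqref{eq:conc} and \eqref{eq:zeta}. For $i>l/2$, use \eqref{eq:zeta} alone. This yields
\[
\sqrt l\;\hat\E_\theta\big(\xi_j(s)-\xi_l(s);|V|\le B\big)\le c_B\,\varrho^j+c\sqrt l\,\varrho^{l/2}.
\]

We may therefore multiply $J$ by a continuous cutoff function of $V$, replace it by $e^{-\vartheta V}(1-e^{-e^V\xi_j(s)})$, and apply \eqref{eq:llt}. The law of $(f_1,\dots,f_j)$ under $\hat\Prob_\theta$ converges in total variation, and \eqref{eq:conc} provides domination. Letting $j\to\infty$ and then removing the cutoff, we arrive at
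\[
\sigma\sqrt{2\pi l}\;\hat\E_\theta J\to\int e^{-\vartheta x}\,\hat\E_\vartheta\big(1-e^{-e^x\xi(s)}\big)\,\lambda(dx).
\]
The limit is positive by (a). It equals $d\,H_\phi(s)$ in the lattice case. In the nonlattice case, substituting $y=e^x\xi(s)$ shows that it is a constant multiple of $\hat\E_\vartheta\xi(s)^\vartheta$. Dividing \eqref{eq:tilt} by the same identity for $s=0$ proves (b).
\end{proof}

\begin{ProofOf}{Theorem \ref{thm:loads}}
The set $\V$ takes finitely many values. We fix one for which $D$ grows anomalously and work on the corresponding event, so that $U$ and $\kappa>0$ are nonrandom.

\vspace{.2cm}
\textsc{Step 1:} \emph{The root $\vartheta$ exists, $\psi'(\vartheta)<0$, and $\Gamma_D(\vartheta)\le\kappa$.}

The chain $(D)$ can contribute only $\min\psi<\kappa$ to $\Gamma_D(0)$. By Lemma \ref{lem:dual}, we thus have $\kappa=\max_\bc\min(g_\bc\vee\psi)$, where $\bc$ runs through the chains that enter the definition of $U$. For a maximizing chain, $g_\bc<\kappa$ near $0$, and hence $\psi\ge\kappa$ near $0$. As $\psi$ is convex with $\min\psi<\kappa$, this forces $\psi(0)>\kappa$. So the smallest root $\vartheta$ lies in $(0,1)$, and $a:=-\psi'(\vartheta)>0$.

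For each $\bc$ there is $\theta$ with $g_\bc(\theta)\vee\psi(\theta)\le\kappa$. Necessarily $\theta\ge\vartheta$, so $g_\bc(\vartheta)\le\kappa$ by monotonicity. Since $\T G\le G$, we conclude that $\Gamma_D(\vartheta)\le\kappa$.

\vspace{.2cm}
\textsc{Step 2:} \emph{Reduction to conditional means.} Fix a rational $s\in[0,1)$ and put
\[
X_n(s):=\sum_{w\in\G_n}\big(1-s^{Z_w(o)}\big),\qquad\text{so that}\qquad\frac{X_n(s)}{X_n(0)}=1-\sum_{k\ge1}F_k(n,D)s^k .
\]
By Theorem \ref{thm:growth}, $X_n(0)=e^{n\kappa+o(n)}$. Let $l:=\lfloor\tau n\rfloor$ and $m:=n-l$, where $\tau>0$ is small and does not depend on $s$. Define $X_n'(s)$ like $X_n(s)$, but counting only the parasites whose ancestor in generation $m$ has state $o$.

A cell contributes differently to $X_n(s)$ and $X_n'(s)$ only if its ancestor in $\G_m$ hosts a parasite of a class $C\ne D$ with $C\to D$. By Theorem \ref{thm:growth}(a), there are at most $e^{mU(0)+o(n)}$ such ancestors. Each of them has on average at most $c^l$ descendants in $\G_n$. Markov's inequality and the Borel-Cantelli lemma give
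\[
|X_n(s)-X'_n(s)|\le c^l\,e^{mU(0)+o(n)}\quad\text{a.s.}
\]

Given $\F_m$, the variable $X_n'(s)$ is a sum over $v\in\G_m^*(o)$ of independent terms with means $\Psi_l(Z_v(o),s)$. Each term is bounded by the number of cells $l$ generations below $v$ whose line keeps the type of $v$. By \eqref{M}, its second moment is therefore at most $c^l$. Chebyshev's inequality and the Borel-Cantelli lemma show that $X_n'(s)$ a.s.\ differs from its conditional mean by at most $n(c^l\,\#\G_m^*(o))^{1/2}$ for all large $n$.

We have $U(0)<\kappa$ and $\#\G_m^*(o)=e^{m\kappa+o(n)}$. If $\tau$ is small enough, both errors are thus exponentially smaller than $e^{n\kappa}$. Hence
\begin{equation}\label{eq:reduce}
X_n(s)=\sum_{v\in\G_m}\Psi_l(Z_v(o),s)+o\big(X_n(0)\big)\quad\text{a.s.}
\end{equation}

\vspace{.2cm}
\textsc{Step 3:} \emph{Only loads of size $e^{al+o(l)}$ matter.} Let $\eps>0$. If $\log z\ge(a+\eps)l$, apply \eqref{eq:Psi} with $\theta$ slightly below $\vartheta$. If $\log z\le(a-\eps)l$, apply it with $\theta$ slightly above $\vartheta$. Since $\psi'(\vartheta)=-a$, we find $\delta>0$ such that in both cases
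\[
\Psi_l(z,0)\le z^\vartheta e^{l(\kappa-\delta)}.
\]
By Step 1 and Theorem \ref{thm:growth}, the cells with $|l^{-1}\log Z_v(o)-a|\ge\eps$ contribute at most
\[
e^{l(\kappa-\delta)}\,\Z_m(D,\vartheta)\le e^{n\kappa-\delta l+o(n)}=o\big(X_n(0)\big)
\]
to the sum in \eqref{eq:reduce}. For the remaining cells we use Lemma \ref{lem:ratio}(b), and then let $\eps\to0$. This gives, a.s.\ for all rational $s\in[0,1)$,
\begin{equation}\label{eq:mixture}
1-\sum_{k\ge1}F_k(n,D)s^k=\int r_\phi(s)\,\rho_n(d\phi)+o(1).
\end{equation}
Here $\rho_n$ is the probability measure that gives the phase $\phi(l,Z_v(o))$ a weight proportional to $\Psi_l(Z_v(o),0)$, for $v\in\G_m^*(o)$.

\vspace{.2cm}
\textsc{Step 4:} \emph{Limit laws and their tails.} For $b>0$, the logarithmic derivative of $x\mapsto e^{-\vartheta x}(1-e^{-be^x})$ lies in $[-1,1]$. Comparing the sum $H_\phi(s)$ with the corresponding integral and using Lemma \ref{lem:ratio}(a), we obtain in both cases
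\begin{equation}\label{eq:twosided}
c^{-1}(1-s)^\vartheta\le r_\phi(s)\le c(1-s)^\vartheta\quad\text{for all }\phi\text{ and }s\in[0,1).
\end{equation}

Consider a subsequence along which $F_k(n,D)\to\pi_k$ for all $k$, and along which $\rho_n$ converges weakly to some $\rho$ in the lattice case. By \eqref{eq:mixture}, $\pi$ satisfies the formula in the theorem for rational $s$, and hence for all $s\in[0,1)$ by monotonicity. Letting $s\to1$ in \eqref{eq:twosided} shows that $\pi$ has total mass one. This proves the convergence in (a), as well as the tightness and the representation in (b).

Let $Y$ have law $\pi$. In the nonlattice case, Lemma \ref{lem:ratio}(a) gives $\hat\E_\vartheta\xi(s)^\vartheta\sim(1-s)^\vartheta$ as $s\to1$. Thus $\sum_{k\ge0}\Prob(Y>k)s^k\sim c(1-s)^{\vartheta-1}$, and Karamata's Tauberian theorem \cite[XIII.5]{Feller} yields $\Prob(Y\ge k)\sim ck^{-\vartheta}$.

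In the lattice case, \eqref{eq:twosided} with $s=1-1/k$ gives $\Prob(Y\ge k)\le ck^{-\vartheta}$, and so $\E(Y\wedge k)\le ck^{1-\vartheta}$. With $s=1-\eps/k$ it gives
\[
c^{-1}\eps^\vartheta k^{-\vartheta}\le1-\E s^Y\le\Prob(Y\ge k)+\frac\eps k\,\E(Y\wedge k)\le\Prob(Y\ge k)+c\,\eps k^{-\vartheta}.
\]
Since $\vartheta<1$, a small fixed $\eps$ yields the lower bound.
\end{ProofOf}

\begin{ProofOf}{Corollary \ref{cor}}
The classes are $\{\sfA\}$ and $\{\sfB\}$. By $p_{\sfA\sfA}>0$ and the assumptions (SA3)--(SA5) of \cite{AG13}, both are cyclic and $\sfA\to\sfB$. Neither is confined, because two parasites can occur in one cell and can then send children to different daughters of the same type.

If $\sfA$-parasites survive, then a.s.\ $\{\sfA\}\in\V$ by Theorem \ref{thm:survival}. Hence $\Gamma_\sfA=\T\psi_\sfA$ and $\Gamma_\sfB=\T(\T\psi_\sfA\vee\psi_\sfB)$, and (a) follows from Theorem \ref{thm:growth}.

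In (b), $\psi_\sfB$ decreases strictly from $\log2$ to $\log(\mu_{0,\sfB}+\mu_{1,\sfB})$. The convex function $\T\psi_\sfA$ agrees with $\psi_\sfA$ near $0$. It therefore increases strictly from $\psi_\sfA(0)<\log2$ to $\inf_\eta\psi_\sfA(\eta)/\eta$. The two graphs cross in $(0,1)$ exactly under the stated inequality, and then $\kappa$ exceeds both minima. Otherwise $\kappa=\min\psi_\sfB$.

In (c), condition \eqref{M} holds and $S_1$ takes two values, so we are in the lattice case.
\end{ProofOf}

\section{Glossary}

\begin{tabular}{p{0.2\textwidth}p{0.74\textwidth}}
$\sfS$ & set of states, i.e.\ of pairs (host type, parasite type)\\
$\G_n$, $\G_n^*(I)$ & cells of generation $n$; those hosting a parasite with state in $I$\\
$Z_v(I)$ & number of parasites in $v$ with state in $I$\\
$\Z_n(I,\theta)$ & sum of the $\theta$th powers of these loads in generation $n$\\
$\Phi_n(I,K)$ & truncated count of cells\\
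$M_v(q)$ & mean of $Z_v(q)$ given the division patterns\\
$\psi_C$ & pressure of the class $C$\\
$\V$ & supercritical classes that are occupied infinitely often\\
$\T$, $g_\bc$ & the operator in \eqref{eq:rec}; growth function of the chain $\bc$\\
$\Ch(D)$, $\Gamma_D$ & chains from $\V$ to $D$; growth function of $D$\\
$F_k(n,D)$ & proportion of cells with load $k$ in $\G_n^*(D)$\\
$\kappa$, $\vartheta$ & growth rate of $\#\G_n^*(D)$; tail index of the loads
\end{tabular}

\begin{thebibliography}{99}
\bibitem{AG13} G. Alsmeyer and S. Gr\"ottrup. A host-parasite model for a two-type cell population. \emph{Adv. Appl. Probab.} 45 (2013), 719--741. arXiv:1204.0401.
\bibitem{AG15a} G. Alsmeyer and S. Gr\"ottrup. Branching within branching I: The extinction problem. arXiv:1505.03979.
\bibitem{AG15b} G. Alsmeyer and S. Gr\"ottrup. Branching within branching II: Limit theorems. arXiv:1505.03981.
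\bibitem{Ban08} V. Bansaye. Proliferating parasites in dividing cells: Kimmel's branching model revisited. \emph{Ann. Appl. Probab.} 18 (2008), 967--996.
\bibitem{Ban13} V. Bansaye. Ancestral lineages and limit theorems for branching Markov chains. arXiv:1308.2835.
\bibitem{Big} J. D. Biggins. Spreading speeds in reducible multitype branching random walk. \emph{Ann. Appl. Probab.} 22 (2012), 1778--1821.
\bibitem{DG} F. M. Dekking and G. R. Grimmett. Superbranching processes and projections of random Cantor sets. \emph{Probab. Theory Related Fields} 78 (1988), 335--355.
\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.
\bibitem{FL} D.-J. Feng and K.-S. Lau. The pressure function for products of non-negative matrices. \emph{Math. Res. Lett.} 9 (2002), 363--378.
\bibitem{GKV} J. Geiger, G. Kersting and V. A. Vatutin. Limit theorems for subcritical branching processes in random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003), 593--620.
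\bibitem{Kimmel} M. Kimmel. Quasistationarity in a branching model of division-within-division. In \emph{Classical and Modern Branching Processes}, Springer, 1997, 157--164.
\bibitem{SV} E. Seneta and D. Vere-Jones. On quasi-stationary distributions in discrete-time Markov chains with a denumerable infinity of states. \emph{J. Appl. Probab.} 3 (1966), 403--434.
\bibitem{Sion} M. Sion. On general minimax theorems. \emph{Pacific J. Math.} 8 (1958), 171--176.
\bibitem{Stone} C. Stone. On local and ratio limit theorems. In \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, Part 2, 1967, 217--224.
\bibitem{WLL} H. F. Weinberger, M. A. Lewis and B. Li. Anomalous spreading speeds of cooperative recursion systems. \emph{J. Math. Biol.} 55 (2007), 207--222.
\end{thebibliography}

\end{document}
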